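\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Lau}{Lau}
\DeclareMathOperator{\IC}{IC}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
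\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\mf}{\mathfrak}

\begin{document}

\title{Dualizing complexes on the moduli of sections\\ over the Fargues--Fontaine curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a smooth algebraic stack with affine stabilizers and the resolution property over the Fargues--Fontaine curve, we show that the dualizing complex on the smooth locus of its moduli stack of sections is the norm of its canonical bundle, up to an explicit shift and Tate twist. The isomorphism is canonical once two constants are fixed. For the classifying stack of a parabolic subgroup, this recovers the theorem of Hamann and Imai. As applications, we compute the dualizing complex on $\Bun_H$ for every smooth affine group $H$, on the smooth loci of period stacks, and on Laumon's compactification.
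\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field with residue field $\mathbb{F}_q$ of characteristic $p$, and let $\Lambda$ be a ring killed by an integer prime to $p$. For an affinoid perfectoid space $S$ over $\mathbb{F}_q$, let $X_S$ be the schematic Fargues--Fontaine curve. If $P$ is a parabolic subgroup of a connected reductive group over $F$, the stack $\Bun_P$ of $P$-bundles on the curve is cohomologically smooth, so its dualizing complex is invertible. Extending the Borel case treated in \cite{HamES}, Hamann and Imai \cite[Theorem~1.6]{HI} proved that, over $\ol{\mathbb{F}}_q$,
\begin{equation}\label{eq:HI}
K_{\Bun_P}\cong \Delta_P[2\dim \Bun_P],
\end{equation}
where $\Delta_P$ is a rank one local system built from the modulus character of $P$.

The stack $\Bun_P$ is one member of a much larger family. Given a smooth algebraic stack $\cZ\to X_S$ with tangent complex $\cT_\cZ$, let $\cM_\cZ$ send $T\to S$ to the groupoid of sections $s\colon X_T\to\cZ$ over $X_S$. Let $\cM_\cZ^{\sm}$ be the locus where, at every geometric point of $T$, the torsion-free quotient of $\cH^0(s^*\cT_\cZ)$ has only positive slopes. For $\cZ=BP$, both are equal to $\Bun_P\times S$. The Jacobian criterion says that $\cM^{\sm}_\cZ\to S$ is cohomologically smooth of dimension $\deg s^*\cT_\cZ$. It is due to Fargues and Scholze for quasi-projective spaces \cite[Theorem~IV.4.2]{FS}, and to Hamann for quotients of quasi-projective schemes by linear algebraic groups \cite[Theorem~1.8]{HamJac}. The criterion describes the dualizing complex locally. Our aim is to describe it globally.

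A line bundle $\cL$ of degree $e$ on $X_T$ defines the $\ul{F^\times}$-torsor $\mathrm{Isom}(\cO(e),\cL)$ over $T$. Pushing it out along the norm $|\cdot|\colon F^\times\to\Lambda^\times$ gives a rank one local system $|\cL|$ on $T$, on which an automorphism $a\in F^\times$ of $\cL$ acts by $|a|$. Let $\omega_\cZ=(\det\cT_\cZ)^{-1}$ be the canonical bundle. As $s$ varies, the sheaves $|s^*\omega_\cZ|$ form a local system $|\omega_\cZ|$ on $\cM_\cZ$.

We call a smooth quasi-separated algebraic stack over $X_S$ \emph{resolvable} if each quasi-compact open substack has the form $[W/\GL_n]$ with $W$ quasi-affine over $X_S$. By \cite{Tot,Gro}, this means that these substacks have affine stabilizers and the resolution property. Smooth quasi-projective schemes are resolvable, and so are their quotients by linearized actions of smooth affine $F$-groups. We can now state the main theorem.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
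For every resolvable stack $\cZ$ over $X_S$, there is an isomorphism
\[
K_{\cM_\cZ^{\sm}/S}\cong|\omega_\cZ|(d)[2d],\qquad d=\deg s^*\cT_\cZ .
\]
These isomorphisms can be chosen compatibly with base change in $S$, with open immersions of stacks, and with products. Such a choice is unique up to multiplication by $u^{r}v^{d}$, where $r$ is the rank of $\cT_\cZ$ and $u,v\in\Lambda^\times$ are independent of $S$ and $\cZ$.
\end{thm}

Thus the dualizing complex behaves like the sheaf of densities on a $p$-adic manifold. The modulus character occurs in \eqref{eq:HI} because it is the norm of the canonical bundle of $BP$. The formula also holds for all the adic spaces allowed in the theorem of Fargues and Scholze (Proposition \ref{prop:adic}).

\begin{rem}
The restriction to $\cM_\cZ^{\sm}$ cannot be dropped. If $\cZ$ is the total space of $\cO(-1)$, then $\cM_\cZ=S$ while $d=-1$. If $\cZ=\mathbb{A}^1_{X_S}$, then $\cM_\cZ=\ul F\times S$, whose dualizing complex is not invertible. We do not treat stacks that are not resolvable: the proof needs the Jacobian criterion for $\cZ$ and for a degeneration of $\cZ$, and we obtain it from the quasi-projective case.
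\end{rem}

The proof of \eqref{eq:HI} in \cite{HI} describes an open part of $\Bun_P$ as an iterated fibration in Picard $v$-groupoids. No such description is available for a general $\cZ$, so we argue differently. The first step is the linear case, in arbitrary families.

\begin{prop}[Proposition \ref{prop:linear}]\label{prop:introlinear}
Let $\cV^\bullet=[\cV^{-1}\to\cV^0]$ be a complex of vector bundles on $X_T$ of degree $d$, whose cokernel modulo torsion has positive slopes at every geometric point. Along the zero section, the dualizing complex of its Picard $v$-groupoid is naturally isomorphic to $|\det\cV^\bullet|^{-1}(d)[2d]$.
\end{prop}

For $\cV^\bullet=\cV[1]$ with $\cV$ a single bundle coming from an isocrystal, the action of the automorphism group was computed in \cite[Proposition~2.4]{HI}. To treat families, we borrow from \cite{HI} the device of restricting local systems to the semistable locus, a variant of which is credited there to Wild.

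The second step degenerates $\cZ$ to its tangent complex along a section. The parameter of the degeneration must be a global function on the curve, so it ranges over the totally disconnected space $F$, and connectedness cannot be used to compare the fibers. However, multiplication by a uniformizer contracts $F$ to $0$ and lifts to the family. This singles out one identification of the dualizing complexes of the special and general fibers along the section. Being unique, it glues over all of $\cM^{\sm}_\cZ$.

\begin{rem}
Deformation to the normal cone is used to compute dualizing complexes in \cite{CS} and \cite{Zav}, over a connected base. Fargues and Scholze use a version over a profinite base, defined with local coordinates, to prove invertibility \cite[\S IV.4]{FS}. Our second step is a coordinate-free form of their argument which allows stacks. Picard $v$-groupoids are proposed as infinitesimal models of $\cM_\cZ^{\sm}$ in \cite[\S1]{HamJac}. Finally, Takaya and Lin \cite{TL}, following \cite{BZSV}, normalize period sheaves by a twist pulled back from $\Bun_{\Gm}$ along the canonical bundle, and interpret the result as half-densities. Theorem \ref{thm:intro} shows that on the smooth locus a twist of this shape is a square root of the dualizing complex.
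\end{rem}

The first application removes the hypothesis on the group in \eqref{eq:HI} and determines the Frobenius structure.

\begin{cor}[Corollary \ref{cor:BunH}]
Let $H$ be a smooth affine group over $F$, possibly disconnected, and let $\xi_H\colon H\to\Gm$ be the determinant of the adjoint representation. Over $\Spd\mathbb{F}_q$, we have
\[
K_{\Bun_H}\cong|\xi_H(\cE)|(d)[2d],\qquad d=-\deg\xi_H(\cE),
\]
where $\cE$ is the universal $H$-bundle.
\end{cor}

The second extends \eqref{eq:HI} across the boundary of a compactification.

\begin{cor}[Corollaries \ref{cor:Lau} and \ref{cor:Eis}]
For a parabolic $P\subset\GL_n$, the formula \eqref{eq:HI} holds on the whole of Laumon's compactification of $\Bun_P$. The resulting compactified Eisenstein functor commutes with Verdier duality on each connected component.
\end{cor}

In \S\ref{sec:linear}, we put the Jacobian criterion in the form that we need and prove Proposition \ref{prop:introlinear}. In \S\ref{sec:def}, we construct the degeneration and prove Theorem \ref{thm:intro}. The applications are given in \S\ref{sec:app}.

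\subsection*{Notation}
\begin{itemize}
\item We fix a uniformizer $\pi$ of $F$, so that $|\pi|=q^{-1}$. We put $k=\ol{\mathbb{F}}_q$ and $\ast=\Spd\mathbb{F}_q$. Representability and smoothness results stated over $k$ are used over $\mathbb{F}_q$, by Galois descent.

\item In proofs, we decompose $\Lambda$ and assume that it is killed by a power of a prime $\ell\ne p$. For maps of Artin $v$-stacks, \emph{smooth} means $\ell$-cohomologically smooth.

\item The letters $S,T$ denote affinoid perfectoid spaces over $\mathbb{F}_q$. We use the following facts from \cite[\S II.2]{FS}. The scheme $X_T$ is quasi-compact and separated, $\cO(1)$ is ample, and $H^0(X_T,\cO)=\ul F(T)$. Vector bundles on $X_T$ and on the adic curve $X_T^{\mathrm{ad}}$ agree (GAGA). For a geometric point $\Spa(C,C^+)$, the curve $X_C$ is a Dedekind scheme. Decomposing $T$, we always assume that vector bundles have constant rank and degree.

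\item A coherent sheaf $\cF$ on $X_C$ is \emph{positive} if its torsion-free quotient has only positive slopes, or equivalently if $\Hom(\cF,\cO)=0$. Quotients and extensions of positive sheaves are positive.

\item For a perfect complex $\cV^\bullet$ of degree $d$ on $X_T$, we put
\[ \Omega(\cV^\bullet)=|\det\cV^\bullet|^{-1}(d)[2d], \]
with the determinant of \cite{KM}. This is functorial for quasi-isomorphisms and takes direct sums to tensor products. Sign conventions play no role, since $|-1|=1$.

\item For a smooth map $f\colon A\to B$ of Artin $v$-stacks, we write $K_f=K_{A/B}=f^!\Lambda$. It is \emph{invertible}, meaning locally a shift of $\Lambda$. Isomorphisms between invertible objects form a $v$-sheaf, so they may be defined by giving them functorially over all $T\to A$.

\item The formation of $K_f$ commutes with base change. There are isomorphisms $K_{gf}\cong K_f\otimes f^*K_g$ and $K_{f\times f'}\cong K_f\boxtimes K_{f'}$. They are unital, associative, and compatible with base change and with each other, and the second is symmetric. See \cite[\S23]{Sch}, \cite[\S IV.1]{FS} and \cite{GHW}.

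\item Let $A$ and $B$ be smooth over a common base, and let the diagonal of $B$ be separated and of locally finite $\mathrm{dim.trg}$. Then a map $A\to B$ over the base is smooth if all its base changes to affinoid perfectoid spaces are smooth. This is \cite[Proposition~23.15]{Sch}, applied to a chart of $A$.

\item We let $\Pi=\{0\}\cup\{\pi^i\mid i\ge0\}$, a compact subset of $F$, and put $T_\Pi=T\times\ul\Pi$. This is again affinoid perfectoid. The inclusion $\Pi\subset F$ defines a function $t\in H^0(X_{T_\Pi},\cO)$. We write $\mu\colon T_\Pi\to T_\Pi$ for multiplication by $\pi$ on the second factor.
\end{itemize}

\section{Dualizing complexes on families of Picard $v$-groupoids}\label{sec:linear}

\subsection{The Jacobian criterion}

A smooth quasi-compact stack over $X_S$ is resolvable exactly when it has a quasi-affine map to some $B\GL_n=[X_S/\GL_n]$.

\begin{lem}\label{lem:res}
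Resolvable stacks are stable under base change in $S$ and under products. If $\cZ$ is resolvable and $\cY\to\cZ$ is smooth and schematic with a relatively ample line bundle, then $\cY$ is resolvable. The stacks $BH$ and $B\cV$ are resolvable for every smooth affine $F$-group $H$ and every vector bundle $\cV$ on $X_S$.
\end{lem}
\begin{proof}
Base change is clear. For products, use that $B(\GL_a\times\GL_b)\to B\GL_{a+b}$ is affine. A relatively ample line bundle defines a quasi-affine map $\cY\to\cZ\times B\Gm$, which gives the second assertion. If $H\subset\GL_n$, then $BH\to B\GL_n$ has a relatively ample line bundle by Chevalley's theorem. Finally, $B\cV$ classifies extensions $0\to\cV\to\cF\to\cO\to0$, and the map that remembers only $\cF$ is quasi-affine.
\end{proof}

We use the following theorem. Its algebraic case follows from the adic one by GAGA, as in \cite[Theorem~1.3]{HamJac}.

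\begin{thm}[{\cite[Theorem~IV.4.2]{FS}}]\label{thm:FS}
Let $Z$ be either a smooth quasi-projective scheme over $X_S$, or a smooth adic space over $X_S^{\mathrm{ad}}$ which is Zariski closed in an open subspace of a projective space. Then $\cM_Z$ is a locally spatial diamond, compactifiable (in particular separated) over $S$, and the open subspace $\cM_Z^{\sm}$ is smooth over $S$.
\end{thm}

The next statement is a variant of \cite[Theorem~1.8]{HamJac}. We include the proof, which uses the same charts, because our hypotheses are slightly different.

\begin{prop}\label{prop:Jac}
Let $\cZ$ be resolvable. Then $\cM_\cZ$ is an Artin $v$-stack, and $\cM_\cZ^{\sm}$ is an open substack which is smooth over $S$. If $\cU\subset\cZ$ is open, so is $\cM_\cU\subset\cM_\cZ$.
\end{prop}
\begin{proof}
Since $X_T$ is quasi-compact, it suffices to prove the last assertion for quasi-compact $\cU$. For a section $s$ over $T$, the complement of $s^{-1}(\cU)$ is then cut out by finitely many sections of some $\cO(j)$. The condition that they have no common zero is open on $T$, by GAGA and because $|X_T^{\mathrm{ad}}|\to|T|$ is closed.

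We may therefore assume that $\cZ=[W/\GL_n]$ with $W$ quasi-affine. A section over $T$ consists of a rank $n$ bundle $\cE$ on $X_T$ and a section of the twist $W_\cE$, which is smooth and quasi-projective over $X_T$. By Theorem \ref{thm:FS}, the map $\cM_\cZ\to\Bun_{\GL_n}\times S$ is representable in locally spatial diamonds. Hence $\cM_\cZ$ is an Artin $v$-stack.

For $j,m\geq0$, let $Z'\to\cZ$ classify surjections $\cO(-j)^m\to\cE$. It is smooth and quasi-affine over a Grassmannian, so it is a smooth quasi-projective scheme. Let $\cM'\subset\cM_{Z'}$ be the open subspace where $\cE(j)$ is positive. Since $Z'$ is open in the total space of $\cE(j)^m$ over $\cZ$, Theorem \ref{thm:FS} shows that $g\colon\cM'\to\cM_\cZ$ is separated and smooth, and in particular open. As $j$ and $m$ vary, these maps cover $\cM_\cZ$, by the ampleness of $\cO(1)$. If $s'$ is a geometric point of $\cM'$ above $s$, there is an exact sequence
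\[
\cE(j)^m\to s'^*\cT_{Z'}\to\cH^0(s^*\cT_\cZ)\to0 .
\]
The middle term is positive if and only if the right term is. So $g^{-1}(\cM_\cZ^{\sm})=\cM'\cap\cM_{Z'}^{\sm}$, which is open and smooth over $S$ by Theorem \ref{thm:FS}.
\end{proof}

\subsection{The determinant formula in the linear case}

We call a complex $\cV^\bullet=[\cV^{-1}\to\cV^0]$ of vector bundles on $X_T$ \emph{positive} if its cokernel is positive at every geometric point of $T$. The stack $[\cV^0/\cV^{-1}]$ is affine over $B\cV^{-1}$, hence resolvable, and its tangent complex along every section is $\cV^\bullet$.

\begin{defn}
The \emph{Picard $v$-groupoid} of $\cV^\bullet$ is $\cP(\cV^\bullet)=\cM_{[\cV^0/\cV^{-1}]}$. If $\cV^\bullet$ is positive, it is smooth over $T$, and we put $\lambda(\cV^\bullet)=0^*K_{\cP(\cV^\bullet)/T}$, where $0$ is the zero section.
\end{defn}

For any vector bundle $\cV$, the complex $\cV[1]$ is positive, and $\cP(\cV[1])$ is the stack of $\cV$-torsors. The product formula for dualizing complexes gives $\lambda(\cV^\bullet\oplus\cW^\bullet)\cong\lambda(\cV^\bullet)\otimes\lambda(\cW^\bullet)$. Our goal in this section is the following.

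\begin{prop}\label{prop:linear}
There are isomorphisms $\theta(\cV^\bullet)\colon\lambda(\cV^\bullet)\to\Omega(\cV^\bullet)$, for all $T$ and all positive complexes $\cV^\bullet$ on $X_T$, which are compatible with base change, direct sums, and termwise surjective quasi-isomorphisms.
\end{prop}

We begin with three lemmas.

\begin{lem}\label{lem:fiber}
For a positive complex $\cV^\bullet$, there is an isomorphism
\[ \lambda(\cV^\bullet)\cong\lambda(\cV^{-1}[1])\otimes\lambda(\cV^0[1])^{-1} \]
compatible with base change, isomorphisms and direct sums. If the differential is an identity map, it is the tautological identification of both sides with $\Lambda$.
\end{lem}
\begin{proof}
Consider the map $f\colon\cP(\cV^{-1}[1])\to\cP(\cV^0[1])$ that pushes out torsors. Its base change along the $T'$-point given by a $\cV^0$-torsor $\mathcal{A}$ is the stack of sections of $[\mathcal{A}/\cV^{-1}]$. This quotient is resolvable and has tangent complex $\cV^\bullet$ along every section. So $f$ is smooth by Proposition \ref{prop:Jac}, and its fiber over $0$ is $\cP(\cV^\bullet)$. Now restrict the isomorphism
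\[ K_{\cP(\cV^{-1}[1])/T}\cong K_f\otimes f^*K_{\cP(\cV^0[1])/T} \]
to the zero section. The compatibilities are those recalled in the Notation.
\end{proof}

The bundles $\cO$ and $\cO(1)$ are defined functorially in $T$, so $\lambda(\cO[1])$ and $\lambda(\cO(1)[1])$ descend to $\ast$.

\begin{lem}\label{lem:rankone}
On $\ast$, we have $\lambda(\cO[1])\cong\Lambda$ and $\lambda(\cO(1)[1])\cong\Lambda(-1)[-2]$. An automorphism $a\in F^\times$ of $\cO(1)$ acts on the latter by $|a|$.
\end{lem}
\begin{proof}
We have $\cP(\cO[1])=[\ast/\ul F]$ by \cite[Proposition~II.2.5]{FS}. The zero section factors through the \'etale map $[\ast/\ul{\cO_F}]\to[\ast/\ul F]$. The Haar measure of mass one on the pro-$p$ group $\cO_F$ trivializes the dualizing complex of $[\ast/\ul{\cO_F}]$, by \cite[Proposition~24.2]{Sch}; see also \cite[Example~4.2.4]{HKW}.

By \cite[Proposition~II.2.2]{FS}, $\cP(\cO(1))$ is the universal cover of a Lubin--Tate group. Thus it is the perfected open unit disc, and a non-zero $a\in\cO_F$ acts through a finite endomorphism $[a]$ of the disc of degree $|a|^{-1}$. The trace map identifies the dualizing complex of the disc with $\Lambda(1)[2]$ \cite[Theorem~24.1]{Sch}, and $\lambda(\cO(1))$ is dual to the compactly supported cohomology of the disc. The element $a$ acts on $\lambda(\cO(1))$ by the transpose of $[a]^*$ on $H^2_{\mathrm{c}}$, which is multiplication by the degree $|a|^{-1}$. Finally, $\lambda(\cO(1)[1])\cong\lambda(\cO(1))^{-1}$ by Lemma \ref{lem:fiber}.
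\end{proof}

\begin{lem}\label{lem:universal}
There are isomorphisms $\iota_\cV\colon\lambda(\cV[1])\to\Omega(\cV[1])$, for all $T$ and all vector bundles $\cV$ on $X_T$, which are compatible with base change, isomorphisms and direct sums.
\end{lem}
\begin{proof}
For $\cV=0$ we take the identity. For $\nu=(n,d)$ with $n\ge1$, let $\Bun^\nu$ be the stack of bundles of rank $n$ and degree $d$. It is geometrically connected \cite[Corollary~IV.1.23]{FS}, and hence so are products of such stacks. The rule
\[ \cV\mapsto\lambda(\cV[1])\otimes\Omega(\cV[1])^{-1} \]
defines an invertible object $\rho_\nu$ on $\Bun^\nu$. On $\Bun^\nu\times\Bun^{\nu'}$ we have an isomorphism
\begin{equation}\label{eq:sum}
\oplus^*\rho_{\nu+\nu'}\cong\rho_\nu\boxtimes\rho_{\nu'},
\end{equation}
which is associative and symmetric. We must trivialize the $\rho_\nu$ compatibly with \eqref{eq:sum}. Note that the semigroup of types $\nu$ has group completion $\mathbb{Z}^2$, with basis $(1,0)$, $(1,1)$.

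\emph{The degree.} The cohomological degree of $\rho_\nu$ is additive in $\nu$, and it vanishes on the basis by Lemma \ref{lem:rankone}. So each $\rho_\nu$ is a rank one local system.

\emph{Triviality over $k$.} The semistable locus of $\Bun^\nu_k$ is the classifying stack of $\GL_m(D)$ for a central division algebra $D$ over $F$ \cite[Theorem~III.4.5]{FS}. The determinant of an automorphism of the semistable bundle is its reduced norm. The reduced norm $\GL_m(D)\to F^\times$ is open and surjective, and its kernel is the commutator subgroup, by \cite{NM} and the Dieudonn\'e determinant. So there is a smooth character $\chi_\nu$ of $F^\times$ such that $\rho_\nu\cong\det^*\chi_\nu$ on the semistable locus. Here $\chi_\nu$ is viewed as a local system on $\Bun_k^{(1,d)}=[\Spd k/\ul{F^\times}]$.

Restriction of local systems to the semistable locus is fully faithful \cite[Proposition~1.3]{HI}. (The other strata are smooth of positive codimension, so the $!$-restriction of a local system to them lies in degrees $\geq2$.) Therefore $\rho_\nu\cong\det^*\chi_\nu$ on all of $\Bun^\nu_k$. Letting the automorphisms of a semistable first summand act on both sides of \eqref{eq:sum}, we get $\chi_{\nu+\nu'}=\chi_\nu$. By symmetry, $\chi_\nu=\chi_{\nu'}$ for all $\nu,\nu'$. Lemma \ref{lem:rankone} gives $\chi_{(1,1)}=1$, so every $\rho_\nu$ is trivial over $k$.

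\emph{Triviality over $\mathbb{F}_q$.} The group $\mathrm{Gal}(k/\mathbb{F}_q)$ acts on the free rank one module $H^0(\Bun^\nu_k,\rho_\nu)$ by a character. This character is multiplicative in $\nu$ by \eqref{eq:sum}, and it is trivial on the basis by Lemma \ref{lem:rankone}. So it is always trivial, and a generator descends to $\Bun^\nu$.

\emph{Compatibility with sums.} The set $\Sigma_\nu$ of trivializations of $\rho_\nu$ is now a $\Lambda^\times$-torsor. For $x\in\Sigma_\nu$ and $y\in\Sigma_{\nu'}$, the connectedness of $\Bun^\nu\times\Bun^{\nu'}$ gives a unique $xy\in\Sigma_{\nu+\nu'}$ that corresponds to $x\boxtimes y$ under \eqref{eq:sum}. This product makes $\bigsqcup_\nu\Sigma_\nu$ a cancellative commutative semigroup. Its group completion is an abelian extension of $\mathbb{Z}^2$ by $\Lambda^\times$, whose fiber over a type $\nu$ is $\Sigma_\nu$. The extension splits, and a splitting is a compatible system of trivializations.
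\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
Using Lemma \ref{lem:fiber}, we put $\theta(\cV^\bullet)=\iota_{\cV^{-1}}\otimes\iota_{\cV^0}^{\otimes-1}$. Its target is
\[ \Omega(\cV^{-1}[1])\otimes\Omega(\cV^0[1])^{-1}=\Omega(\cV^\bullet). \]
It is compatible with base change, isomorphisms of complexes and direct sums.

Let $\phi\colon\cW^\bullet\to\cV^\bullet$ be a termwise surjective quasi-isomorphism. It induces isomorphisms $\lambda(\phi)$ and $\Omega(\phi)$, and
\[ \Omega(\phi)\circ\theta(\cW^\bullet)=c(\phi)\cdot\theta(\cV^\bullet)\circ\lambda(\phi) \]
for a locally constant function $c(\phi)\colon|T|\to\Lambda^\times$. This function commutes with base change and depends only on the isomorphism class of $\phi$. We must show that $c(\phi)=1$.

Since $\cW^{-1}=\cV^{-1}\times_{\cV^0}\cW^0$, giving $\phi$ amounts to giving an extension of vector bundles
\[ 0\to\cK\to\cW^0\to\cV^0\to0 . \]
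Over $T_\Pi$, push this extension out along $t\colon\cK\to\cK$. We obtain a family $\phi_t$ whose members with $t\neq0$ are isomorphic to $\phi$. Since $c$ is locally constant on $|T|\times\Pi$, we get $c(\phi)=c(\phi_0)$. The extension splits at $t=0$, so $\phi_0$ is the direct sum of the identity of $\cV^\bullet$ and the map $[\cK\xrightarrow{1}\cK]\to0$. For the latter map, $c=1$ by the last assertion of Lemma \ref{lem:fiber}. Hence $c(\phi_0)=1$.
\end{proof}

\section{Linearization of the moduli space of sections}\label{sec:def}

\subsection{Deformation to the normal cone}

Let $B$ be an $F$-scheme, and let $Y\to B$ be a smooth separated scheme with a section $y$, defined by an ideal $I$. Put
\[ D(Y)=\Spec_Y\cO_Y[t,t^{-1}I], \]
where the algebra is formed inside $\cO_Y[t,t^{-1}]$. For $(Y,y)=(\mathbb{A}^r_B,0)$, this is $\mathbb{A}^r_B\times\mathbb{A}^1$, mapping to $Y$ by $(x,t)\mapsto tx$. The following standard properties are checked by reducing to this case with \'etale coordinates.
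\begin{enumerate}
\item[(D1)] The scheme $D(Y)$ is smooth over $\mathbb{A}^1_B$ and affine over $Y\times\mathbb{A}^1$. Over $\Gm$ it equals $Y\times\Gm$, and its fiber at $t=0$ is the vector bundle $y^*\cT_Y$.
\item[(D2)] The construction is functorial for pointed maps, and the map induced at $t=0$ is the differential. It commutes with products and with base change in $B$.
\item[(D3)] The substitution $t\mapsto\pi t$ gives a functorial isomorphism from $D(Y)$ to its pullback along multiplication by $\pi$ on $\mathbb{A}^1_B$.
\end{enumerate}
By (D2), $y$ induces a section of $D(Y)$. If $G$ is a smooth affine group scheme, pointed by its identity, then $D(G)$ is a group scheme whose fiber at $0$ is the vector group $\Lie G$. An action $G\times Y\to Y$ is a pointed map, so it induces an action of $D(G)$ on $D(Y)$. At $t=0$, this is the action by translations through the differential $\Lie G\to y^*\cT_Y$ of the orbit map.

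\begin{defn}
Let $\cZ$ be resolvable and $s\in\cM_\cZ(T)$. A \emph{presentation at $s$} consists of:
\begin{enumerate}
\item a group scheme $G$ over $X_T$ which is a finite product of groups $\GL(\cE)$, with $\cE$ a vector bundle;
\item a smooth quasi-affine $X_T$-scheme $W$ with an action of $G$ and a section $w$;
\item an open immersion $[W/G]\to\cZ\times_{X_S}X_T$, and an isomorphism of the image of $w$ with $s$.
\end{enumerate}
\end{defn}

Presentations exist. Indeed, $s$ factors through some $[W_0/\GL_n]$, where it is given by a bundle $\cE$ and a section $w$ of the twist $W=(W_0)_\cE$, and we take $G=\GL(\cE)$. A presentation identifies $s^*\cT_\cZ$ with
\[ \cV^\bullet=[\Lie G\to w^*\cT_W]. \]
Let $\wt\cZ$ be the pullback of $[D(W)/D(G)]$ along the map $X_{T_\Pi}\to\mathbb{A}^1_{X_T}$ defined by $t$, and let $\tilde s$ be its section induced by $w$. The fiber of $(\wt\cZ,\tilde s)$ at each $t\neq0$ is $([W/G],s)$, and its fiber at $t=0$ is $([\cV^0/\cV^{-1}],0)$. By (D3), we have an isomorphism
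\begin{equation}\label{eq:scaling}
(\wt\cZ,\tilde s)\cong\mu^*(\wt\cZ,\tilde s).
\end{equation}

\begin{lem}\label{lem:defres}
The stack $\wt\cZ$ is resolvable.
\end{lem}
\begin{proof}
By (D1), $[D(W)/D(G)]$ is smooth and quasi-affine over $BD(G)$. By (D2) and Lemma \ref{lem:res}, it suffices to construct a quasi-affine map $BD(G)\to B\GL_{2n}$ when $G=\GL(\cE)$ and $\cE$ has rank $n$. In this case $D(G)$ is the group of endomorphisms $A$ of $\cE$ for which $1+tA$ is invertible, with product $A+A'+tAA'$.

Over $\mathbb{A}^1_{X_T}$, consider the stack of triples $(\cF,i,p)$, where $\cF$ is a bundle of rank $2n$, the map $i\colon\cE\to\cF$ is a locally split injection, $p\colon\cF\to\cE$ is a surjection, and $pi=t$. Forgetting $i$ and $p$ is a quasi-affine map to $B\GL_{2n}$. We claim that this stack is $BD(G)$.

It has the object $\cF_0=\cE^2$, with $i_0(x)=(-x,tx)$ and $p_0(x,y)=y$. The automorphisms of this object are the invertible matrices
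\[ \begin{pmatrix}1+tA&A\\0&1\end{pmatrix}, \]
and they form the group $D(G)$. It remains to show that every object $(\cF,i,p)$ is locally isomorphic to this one. Locally, we can choose a section $\sigma$ of $p$ such that $t\sigma-i\colon\cE\to\ker p$ is an isomorphism. Near a point where $t=0$, any $\sigma$ will do, since $i$ is injective on the fiber. Where $t$ is invertible, we alter $\sigma$ by a suitable map $\cE\to\ker p$. Then $(x,y)\mapsto(t\sigma-i)x+\sigma y$ is an isomorphism $(\cF_0,i_0,p_0)\to(\cF,i,p)$.
\end{proof}

\begin{lem}\label{lem:compare}
Let $(G_1,W_1,w_1)$ and $(G_2,W_2,w_2)$ be presentations at $s$. Then
\[ (G_3,W_3,w_3)=(G_1\times G_2,\ W_1\times_{\cZ\times_{X_S}X_T}W_2,\ (w_1,w_2)) \]
is a presentation at $s$. For $j=1,2$, the projection induces an open immersion $\wt\cZ_3\to\wt\cZ_j$ compatible with the sections and with \eqref{eq:scaling}. At $t=0$, it comes from a termwise surjective quasi-isomorphism $\cV_3^\bullet\to\cV_j^\bullet$ compatible with the identifications with $s^*\cT_\cZ$.
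\end{lem}
\begin{proof}
Take $j=1$. The space $W_3$ is a $G_2$-torsor over a quasi-compact $G_1$-stable open subscheme $W_1'\subset W_1$ containing $w_1$. So it is smooth and quasi-affine, and the assertions about the complexes follow. The map $D(W_3)\to D(W_1')$ is smooth and surjective, and the action map
\[ D(G_2)\times D(W_3)\to D(W_3)\times_{D(W_1')}D(W_3) \]
is an isomorphism. Indeed, both statements may be checked on fibers over $\mathbb{A}^1_{X_T}$, where they follow from (D1) and (D2). Therefore $[D(W_3)/D(G_3)]=[D(W_1')/D(G_1)]$, which is open in $[D(W_1)/D(G_1)]$. The compatibilities hold by functoriality.
\end{proof}

\subsection{Local systems on $T_\Pi$ and reduction to the linear case}

The next lemma replaces the connectedness of the affine line. For an object $L$ on $T_\Pi$, we write $L_t$ for its restriction to $T\times\{t\}$. Let $\mathrm{pr}\colon T_\Pi\to T$ be the projection.

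\begin{lem}\label{lem:contract}
Let $L$ be an invertible object on $T_\Pi$ with an isomorphism $\alpha\colon L\to\mu^*L$. There is a unique isomorphism $\gamma\colon\mathrm{pr}^*L_0\to L$ such that $\gamma_0$ is the identity and
\begin{equation}\label{eq:equiv}
\alpha\circ\gamma=\mu^*\gamma\circ\mathrm{pr}^*\alpha_0 .
\end{equation}
It is compatible with base change in $T$, and with isomorphisms and tensor products of pairs $(L,\alpha)$.
\end{lem}
\begin{proof}
The space $T\times\{0\}$ is the inverse limit of the affinoid perfectoid spaces $U_i=T\times\ul{\pi^i\Pi}$. So sections of an \'etale sheaf over $T\times\{0\}$ are the colimit of its sections over the $U_i$ \cite[Proposition~14.9]{Sch}. Applying this to the sheaf of isomorphisms, we see that the identity of $L_0$ extends to an isomorphism $\gamma$ over some $U_i$, and that two extensions agree after enlarging $i$.

Both sides of \eqref{eq:equiv} equal $\alpha_0$ at $t=0$. For the same reason, they agree over $U_i$ after enlarging $i$. The complement of $U_i$ consists of the open and closed fibers at $t=\pi^{i-1},\dots,\pi,1$. On these, \eqref{eq:equiv} reads $\gamma_t=\alpha_t^{-1}\gamma_{\pi t}\alpha_0$, which defines $\gamma_t$ recursively. This proves existence and uniqueness. The compatibilities follow from uniqueness.
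\end{proof}

Let $\Omega(\cT_\cZ)=|\omega_\cZ|(d)[2d]$ be the invertible object on $\cM_\cZ$ whose pullback along $s$ is $\Omega(s^*\cT_\cZ)$. Below, isomorphisms count as open immersions.

\begin{thm}\label{thm:main}
There is a system of isomorphisms
\[ \theta_\cZ\colon K_{\cM_\cZ^{\sm}/S}\xrightarrow{\ \cong\ }\Omega(\cT_\cZ)|_{\cM^{\sm}_\cZ}, \]
for all $S$ and all resolvable $\cZ$ over $X_S$, which is compatible with base change in $S$, open immersions and products. Every other such system is $u^rv^d\theta_\cZ$ for unique $u,v\in\Lambda^\times$, where $r$ and $d$ are the rank and degree of $s^*\cT_\cZ$.
\end{thm}
\begin{proof}
\emph{Existence.} Let $s\in\cM^{\sm}_\cZ(T)$ and choose a presentation at $s$. The tangent complex of $\wt\cZ$ along $\tilde s$ is isomorphic to $\cV^\bullet$ for each value of $t$, so $\tilde s$ lies in $\cM^{\sm}_{\wt\cZ}(T_\Pi)$. By Lemma \ref{lem:defres} and Proposition \ref{prop:Jac}, the object
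\[ L=\tilde s^*K_{\cM^{\sm}_{\wt\cZ}/T_\Pi} \]
is invertible. Since dualizing complexes commute with base change and with restriction to open substacks,
\[ L_1=s^*K_{\cM^{\sm}_\cZ/S},\qquad L_0=\lambda(\cV^\bullet), \]
and \eqref{eq:scaling} induces an isomorphism $\alpha\colon L\to\mu^*L$. Using Lemma \ref{lem:contract} and Proposition \ref{prop:linear}, we define
\[
\theta_\cZ(s)\colon\ s^*K_{\cM^{\sm}_\cZ/S}\xrightarrow{\ \gamma_1^{-1}\ }\lambda(\cV^\bullet)\xrightarrow{\ \theta(\cV^\bullet)\ }\Omega(\cV^\bullet)=\Omega(s^*\cT_\cZ).
\]

We claim that $\theta_\cZ(s)$ does not depend on the presentation. It suffices to compare the presentations numbered $3$ and $j$ in Lemma \ref{lem:compare}. The open immersion $\wt\cZ_3\to\wt\cZ_j$ induces an isomorphism between the two pairs $(L,\alpha)$, and this isomorphism commutes with $\gamma$ by Lemma \ref{lem:contract}. At $t=1$ it is the identity of $s^*K_{\cM^{\sm}_\cZ/S}$. At $t=0$ it is induced by $\cV_3^\bullet\to\cV_j^\bullet$, so it commutes with $\theta$ by Proposition \ref{prop:linear}. This proves the claim.

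A presentation can be pulled back along $T'\to T$ and transported along an isomorphism $s\cong s'$. Hence $\theta_\cZ(s)$ is functorial in $(T,s)$, and defines an isomorphism $\theta_\cZ$ on $\cM_\cZ^{\sm}$ which commutes with base change in $S$. A presentation for an open substack is also one for $\cZ$, which gives the compatibility with open immersions. A product of presentations is a presentation for the product, so the compatibility with products follows from (D2), Lemma \ref{lem:contract} and Proposition \ref{prop:linear}.

\emph{Uniqueness.} The ratio of two systems is a collection of locally constant functions $c_\cZ\colon|\cM^{\sm}_\cZ|\to\Lambda^\times$. It is invariant under base change and open immersions, and multiplicative for products. For a positive complex $\cV^\bullet$ on $X_C$, let $c(\cV^\bullet)$ be the value for $[\cV^0/\cV^{-1}]$ at the zero section. This depends only on the quasi-isomorphism class of $\cV^\bullet$, and $c(0)=1$. For a geometric point $s$ of $\cM_\cZ^{\sm}$, the local constancy of $c_{\wt\cZ}$ along $\tilde s$ gives $c_\cZ(s)=c(s^*\cT_\cZ)$.

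Since the stacks $\Bun^\nu$ are connected, $c(\cV[1])$ depends only on the rank and degree of the bundle $\cV$. By multiplicativity, it equals $u^{-\mathrm{rk}\,\cV}v^{-\deg\cV}$ for unique $u,v\in\Lambda^\times$.

On the Dedekind scheme $X_C$, a positive complex is quasi-isomorphic to $\cH^{-1}[1]\oplus\cH^0$. The sheaf $\cH^0$ is the sum of a torsion sheaf and a positive bundle, so it is a quotient of a positive bundle. We may therefore assume that $\cV^0$ is positive. Multiplying the differential by $t$ then gives a family of positive complexes over $\Pi$. Its members with $t\ne0$ are isomorphic to $\cV^\bullet$, so
\[ c(\cV^\bullet)=c(\cV^{-1}[1])\,c(\cV^0). \]
Applied to the acyclic complex $[\cV^0\xrightarrow{1}\cV^0]$, this gives $c(\cV^0)=c(\cV^0[1])^{-1}$. Hence $c(\cV^\bullet)=u^rv^d$.
\end{proof}

\begin{rem}\label{rem:absolute}
If $\cZ$ is defined over $F$, its stack of sections is defined over $\ast$. It is an Artin $v$-stack by the proof of Proposition \ref{prop:Jac}, and the smoothness of $\cM^{\sm}_\cZ\to\ast$ follows from the smooth cover $\Spa\mathbb{F}_q((x^{1/p^\infty}))\to\ast$. Since $\theta_\cZ$ commutes with all base changes, it descends to $\ast$.
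\end{rem}

\begin{rem}
For $\Lambda=\mathbb{Z}/\ell^n$, the systems in Theorem \ref{thm:main} form a finite non-empty set. They can therefore be chosen compatibly as $n$ varies. This gives the formula for any $\mathbb{Z}_\ell$-algebra of coefficients, if the dualizing complex is defined by an inverse limit as in \cite[\S4.1]{HI}.
\end{rem}

\subsection{Adic spaces}

\begin{prop}\label{prop:adic}
Let $Z$ be a smooth adic space over $X_S^{\mathrm{ad}}$ which is Zariski closed in an open subspace $U$ of $\mathbb{P}^m_{X_S^{\mathrm{ad}}}$. Then $K_{\cM_Z^{\sm}/S}\cong\Omega(\cT_Z)$.
\end{prop}
\begin{proof}
Let $s\in\cM^{\sm}_Z(T)$. By GAGA, $s$ is an algebraic section of $\mathbb{P}^m_{X_T}$. Form $D(\mathbb{P}^m)$ with respect to this section and pull it back to $X_{T_\Pi}$. The result is smooth and quasi-projective. Let $\wt{\mathbb{P}}$ be its analytification, with its projection $\beta$ to $\mathbb{P}^m_{X_T^{\mathrm{ad}}}$.

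A local function $f$ on $U$ that vanishes on $Z$ also vanishes on $s$. So $\beta^*f$ is divisible by $t$, which is not a zero divisor. Let $\wt Z\subset\beta^{-1}(U)$ be the common zero locus of the functions $t^{-1}\beta^*f$. Locally, the ideal of $Z$ is generated by functions $f_1,\dots,f_c$ with independent differentials \cite[\S IV.4.1]{FS}. The functions $t^{-1}\beta^*f_i$ then have independent differentials along $\wt Z$. This is clear for $t\neq0$, and on the fiber $s^*\cT_{\mathbb{P}^m}$ at $t=0$ they are the linear forms $df_i$. Thus $\wt Z$ is smooth over $X^{\mathrm{ad}}_{T_\Pi}$ and Zariski closed in $\beta^{-1}(U)$, so Theorem \ref{thm:FS} applies to it.

The fibers of $\wt Z$ at $t=1$ and $t=0$ are the base change of $Z$ and the vector bundle $s^*\cT_Z$. The section and the isomorphism (D3) of $\wt{\mathbb{P}}$ restrict to $\wt Z$. As in the proof of Theorem \ref{thm:main}, Lemma \ref{lem:contract} and Proposition \ref{prop:linear} give
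\[ s^*K_{\cM^{\sm}_Z/S}\cong\lambda(s^*\cT_Z)\cong\Omega(s^*\cT_Z). \]
With the embedding of $Z$ fixed, the construction is functorial in $(T,s)$. So these isomorphisms descend to $\cM_Z^{\sm}$.
\end{proof}

\section{Applications}\label{sec:app}

In this section the stacks $\cZ$ are defined over $F$, and we use Remark \ref{rem:absolute}.

\subsection{Linear algebraic groups}

\begin{cor}\label{cor:BunH}
Let $H$ be a smooth affine group over $F$, and put $\xi_H=\det\circ\mathrm{Ad}$. Then $\Bun_H$ is smooth over $\ast$, and
\[ K_{\Bun_H}\cong|\xi_H(\cE)|(d)[2d],\qquad d=-\deg\xi_H(\cE). \]
\end{cor}
\begin{proof}
The stack $BH$ is resolvable by Lemma \ref{lem:res}. Its tangent complex along an $H$-bundle $\cE$ is $(\cE\times^H\Lie H)[1]$. This has no cohomology in degree $0$, and its determinant is $\xi_H(\cE)^{-1}$. So $\cM^{\sm}_{BH}=\Bun_H$, and Theorem \ref{thm:main} applies.
\end{proof}

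Suppose that $H=P$ is a parabolic with Levi quotient $L$ and unipotent radical $U$. The adjoint action on $\Lie L$ has trivial determinant, so $\xi_P$ is the determinant of the action on $\Lie U$. It factors through $L^{\ab}$, and $|\xi_P|$ is the modulus character. Thus $|\xi_P(\cE)|$ is the local system $\Delta_P$ in \eqref{eq:HI}. We recover that formula by base change to $k$.

\subsection{Period stacks}

From now on we work over $k$, trivialize $\Lambda(1)$, and assume that a square root of $q$ is fixed in $\Lambda$. For a resolvable $\cZ$, put
\[ \IC=|\omega_\cZ|^{1/2}[d]. \]
Theorem \ref{thm:main} says that $\IC^{\otimes2}$ is the dualizing complex of $\cM_\cZ^{\sm}$. Hence $\IC$ is Verdier self-dual there.

Let $G$ be a connected reductive group acting on a smooth quasi-projective $F$-variety $Y$. The stack $\Bun_G^Y=\cM_{[Y/G]}$ underlies the period sheaf of $Y$ \cite{BZSV,TL}. Let $Y^\circ\subset Y$ be the open subset where $\Lie G\otimes\cO_Y\to\cT_Y$ is surjective. In characteristic $0$, this is the union of the open orbits.

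\begin{cor}\label{cor:period}
The dualizing complex of $\cM^{\sm}_{[Y/G]}$ is $|\omega_Y|[2d]$, where $\omega_Y$ is the equivariant canonical bundle and $d=-\deg s^*\omega_Y$. This locus contains every section that, at each geometric point, sends the generic point of $X_C$ into $[Y^\circ/G]$.
\end{cor}
\begin{proof}
The variety $Y$ has a $G$-linearized ample line bundle \cite{Sum}, so $[Y/G]$ is resolvable by Lemma \ref{lem:res}. Its tangent complex is $[\Lie G\otimes\cO_Y\to\cT_Y]$, and $\det\Lie G$ is the trivial representation. Theorem \ref{thm:main} gives the first assertion. For a section as in the second assertion, $\cH^0(s^*\cT_{[Y/G]})$ is torsion, hence positive.
\end{proof}

\subsection{Compactified Eisenstein series}

Let $P\subset\GL_n$ be the stabilizer of a flag with dimensions $0=n_0<n_1<\dots<n_m=n$. Following Laumon \cite{Lau}, let $\Lau_P$ classify chains
\[ \cE_1\xrightarrow{f_1}\cE_2\to\dots\xrightarrow{f_{m-1}}\cE_m \]
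of vector bundles of ranks $n_i$, in which each $f_i$ is injective on $X_C$ for every geometric point. It contains $\Bun_P$ as an open substack. For $n=2$ it is Drinfeld's compactification, whose smoothness is proved in \cite{HamJac}.

Put $\cE_0=0$ and $\cL_i=\det\cE_i\otimes(\det\cE_{i-1})^{-1}$. Identifying $L^{\ab}$ with $\Gm^m$, we have maps
\[ \Bun_{L^{\ab}}\xleftarrow{\ \ol{\mf q}\ }\Lau_P\xrightarrow{\ \ol{\mf p}\ }\Bun_{\GL_n} \]
that send a chain to $(\cL_i)_i$ and to $\cE_m$. Let $\ol\Delta_P$ be the local system on $\Bun_{L^{\ab}}$ given by the character $|\xi_P|$ on each connected component.

\begin{cor}\label{cor:Lau}
The stack $\Lau_P$ and the map $\ol{\mf q}$ are smooth, and
\[ K_{\ol{\mf q}}\cong K_{\Lau_P}\cong\ol{\mf q}^*\ol\Delta_P[2\dim\Lau_P]. \]
\end{cor}
\begin{proof}
Let $G=\prod_i\GL_{n_i}$ act on $Y=\bigoplus_i\Hom(F^{n_i},F^{n_{i+1}})$. Then $\Lau_P$ is the open substack of $\Bun_G^Y$ where none of the sections $\bigwedge^{n_i}f_i$ is identically zero. At a chain of injections of vector spaces $V_i$, the tangent complex of $[Y/G]$ is
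\[ \bigoplus_i\End(V_i)\to\bigoplus_i\Hom(V_i,V_{i+1}),\qquad (A_i)_i\mapsto(A_{i+1}f_i-f_iA_i)_i . \]
This map is surjective even on traceless endomorphisms. Indeed, take $A_1=0$, define $A_{i+1}$ successively on the image of $f_i$, and extend it to a complement so that its trace vanishes. Hence Corollary \ref{cor:period} applies to all of $\Lau_P$. Along a chain, $\omega_Y$ pulls back to
\[
\bigotimes_{i=1}^{m-1}(\det\cE_i)^{n_{i+1}}\otimes(\det\cE_{i+1})^{-n_i}=\bigotimes_{j=1}^m\cL_j^{\,n-n_j-n_{j-1}},
\]
which is the line bundle attached to $\xi_P$. This gives the formula for $K_{\Lau_P}$.

The base change of $\ol{\mf q}$ along a $T$-point is open in the stack of sections of $[Y/G]\times_{B\Gm^m}X_T$. This fiber product is a $\Gm^m$-torsor over $[Y/G]\times X_T$, so it is resolvable. Its tangent complex is that of $[Y/G]$, with endomorphisms replaced by traceless endomorphisms. So $\ol{\mf q}$ is smooth by Proposition \ref{prop:Jac}. Finally, $K_{\Bun_{L^{\ab}}}\cong\Lambda$ by Corollary \ref{cor:BunH}, whence $K_{\ol{\mf q}}\cong K_{\Lau_P}$.
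\end{proof}

We recall from \cite[Theorem~1.2.3]{HHS} and the discussion preceding it that the space of fiberwise injective maps from a bundle of fixed rank and degree into a given bundle on $X_T$ is a locally spatial diamond, proper and locally of finite $\mathrm{dim.trg}$ over $T$. By iteration, $\ol{\mf p}$ is proper on the preimage of each connected component of $\Bun_{L^{\ab}}$. We put
\[ \ol{\mathrm{Eis}}_P(A)=\ol{\mf p}_!(\ol{\mf q}^*A\otimes\IC),\qquad A\in D_{\text{\'et}}(\Bun_{L^{\ab}},\Lambda), \]
and write $\mathbb{D}$ for Verdier duality.

\begin{cor}\label{cor:Eis}
If $A$ is supported on finitely many connected components, then $\mathbb{D}\,\ol{\mathrm{Eis}}_P(A)\cong\ol{\mathrm{Eis}}_P(\mathbb{D}A)$.
\end{cor}
\begin{proof}
By Corollary \ref{cor:Lau}, we have $\ol{\mf q}^!\cong\ol{\mf q}^*\otimes\IC^{\otimes2}$. Hence
\[ \mathbb{D}(\ol{\mf q}^*A\otimes\IC)\cong\ol{\mf q}^!\mathbb{D}A\otimes\IC^{-1}\cong\ol{\mf q}^*\mathbb{D}A\otimes\IC . \]
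The map $\ol{\mf p}$ is proper on the support of this object, so $\ol{\mf p}_!$ commutes with $\mathbb{D}$ there.
\end{proof}

\end{document}
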